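\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slto}{\mathfrak{sl}(2|1)}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\qt}{\mathsf{t}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Hab}{\widehat{\Z[q]}}
\newcommand{\LGh}{\widehat{LG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
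\DeclareMathOperator{\Enc}{Enc}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Unified invariants from quantum $\slto$]{Unified Modified Turaev-Viro Invariants\\ from quantum $\slto$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each root of unity of order at least $3$, Anghel and Geer used quantum $\slto$ to define a modified Turaev-Viro invariant of a $3$-manifold with a link and a cohomology class. They asked whether these invariants are specializations of one invariant defined for generic $q$. We show that they are, at all orders and for all links and classes, whenever the first homology of the manifold is finite of odd order. The unified invariant lies in a cyclotomic completion of a polynomial ring, which for integral homology spheres is Habiro's ring. We also extend the Links-Gould polynomial to links in integral homology spheres, with coefficients in Habiro's ring, and show that the state sum is a product of two surgery invariants. In particular, for a link in $S^3$ the normalized state sum is the squared modulus of a value of the Links-Gould polynomial.
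\end{abstract}

\maketitle

\section{Introduction}
The quantum invariants of closed $3$-manifolds found by Witten, Reshetikhin, Turaev and Viro are defined one root of unity at a time. Ohtsuki's power series \cite{Oh1} was an early sign that different roots are related. Habiro \cite{H2} then proved that the $\sll_2$ invariants of an integral homology sphere are the values of a single element of the ring
$$\Hab=\varprojlim_n \Z[q]/\big((1-q)(1-q^2)\cdots(1-q^n)\big).$$
This theorem has been extended to all simple Lie algebras \cite{HL} and, for $\sll_2$, to rational homology spheres \cite{Le,BBL}.

The proof for $\sll_2$ has three ingredients. A surgery formula writes the invariant as a weighted sum of colored Jones polynomials. These polynomials have a cyclotomic expansion whose coefficients are highly divisible. Finally, the sum over colors is a Gaussian sum, which can be evaluated by a formula independent of the root of unity.

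Anghel and Geer \cite{AG} obtained $3$-manifold invariants from those modules over $U_q(\slto)$ which deform the typical modules of the Lie superalgebra. For each $l\geq3$ they set $q=e^{2\pi i/l}$ and remove the modules of modified dimension zero. The state sum of \cite{GPT} then gives a number $TV_l(M,L,\omega)$, where $M$ is a closed oriented $3$-manifold, $L\subset M$ is a non-empty link and $\omega\in H^1(M;\C/\Z)$. Since their modules also exist for generic $q$, they asked in the introduction of \cite{AG} for an invariant at generic $q$ that recovers $TV_l$ for every $l$. There are three obstacles to following Habiro:
\begin{enumerate}
\item \label{ob1} the category of \cite{AG} has no braiding, so there is no surgery formula,
\item \label{ob2} modified dimensions have poles, and these occur in the degrees needed for homology spheres,
\item \label{ob3} Habiro's expansion is a theorem about $\sll_2$, not about $\slto$.
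\end{enumerate}

In this paper we answer the question for all manifolds with $H_1(M;\Z/2)=0$. Let $r$ be the order of $q^2$ and put
$$\D=\D_l=-2lr\,\frac{(2+q+q^{-1})^2}{(q-q^{-1})^2}.$$
For odd $b\geq1$ let $\Rh_b$ be the completion of $\Z[1/b][s]$ with respect to all products of the cyclotomic polynomials $\Phi_{bl}(s)$, $l\geq1$. Put $q=s^b$ in this ring, and let $\ev_l:\Rh_b\to\C$ be evaluation at $s=e^{2\pi i/bl}$. In particular $\Rh_1=\Hab$.

\begin{thmi}\label{T:main}
Suppose that $H_1(M;\Z)$ is finite of odd order $b$. For every non-empty link $L\subset M$ and every $\omega\in H^1(M;\C/\Z)$ there is a unique $\mathcal U(M,L,\omega)\in\Rh_b$ such that
$$TV_l(M,L,\omega)=\D_l^{-1}\,\ev_l\,\mathcal U(M,L,\omega)\qquad\text{for all } l\geq3.$$
\end{thmi}

The order $l$ may be even, and need not be prime to $b$. The factor $\D_l^{-1}$ is the invariant of the unknot in $S^3$.

The proof uses surgery invariants $Z$ of the type introduced in \cite{CGP}. We construct them for every $l$ from the four dimensional modules $V(0,\alpha)$ of unrolled quantum $\slto$. Write $\qd$ for the modified dimension and $Q^z=e^{4\pi iz/l}$.

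\begin{thmi}\label{T:LG}
Let $L=L_1\cup\dots\cup L_k$ be an oriented link in an integral homology sphere $M$. There is a unique $\LGh_{M,L}\in\Hab[t_1^{\pm1},\dots,t_k^{\pm1}]$ with the following property. For every $l\geq3$ and every framing, if $L_j$ is colored by $V(0,\alpha_j)$ with $\alpha_j\notin\frac14\Z$, then
$$Z(M,L)=\qd(V(0,\alpha_1))\;Q^{-\sum_{i,j}\lk(L_i,L_j)\alpha_i(\alpha_j+1)}\;(\ev_l\LGh_{M,L})(Q^{\alpha_1},\dots,Q^{\alpha_k}).$$
For $M=S^3$ and $t_1=\dots=t_k=t$ it is the Links-Gould polynomial $LG_L(t,t^{-1}q^{-2})$.
\end{thmi}

Obstacle (\ref{ob1}) is removed by Theorem \ref{T:product}, which writes $\D\cdot TV_l(M,L,\omega)$ as a surgery invariant of $M$ times one of $-M$. The weights which the state sum puts along $L$ turn out to color $L$ by the module $V(0,\frac l4-\frac12)$. This gives the following description of $\mathcal U$.

\begin{cori}\label{C:main}
Let $M$ be an integral homology sphere. Then
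$$\mathcal U(M,L,0)=\LGh_{M,L}\cdot\LGh_{-M,-L}\quad\text{at } t_1=\dots=t_k=-q^{-1}.$$
The numbers $\D_l\,TV_l(M,L,0)$ are algebraic integers. All of them are determined by the Taylor series of $\mathcal U$ at $q=1$, and also by their values on any infinite set of prime powers $l$. For links in the sphere,
$$\D_l\,TV_l(S^3,L,0)=|LG_L(-q,-q)|^2,\qquad \mathcal U(S^3,L,0)|_{q=1}=\det(L)^4 .$$
\end{cori}

Obstacles (\ref{ob2}) and (\ref{ob3}) are removed together. We replace the simple modules in the Kirby color by modules induced from the even part $U_q(\mathfrak{gl}_2)$. The resulting formula has no poles (Proposition \ref{P:Kirby}). It expresses the surgery invariant through the colored Jones polynomials of finitely many auxiliary links, which do not depend on $l$. The expansion of Habiro, in the form proved in \cite{BCL}, applies to these links.

We should say which ideas come from elsewhere. For odd $l$, surgery invariants from these modules were first defined in \cite{AGP}, and ours are a variant of them. The invariants of Ha \cite{Ha} use a different ideal. The product formula follows the chain-mail argument of Roberts \cite{Ro}. Non-semisimple Turaev-Viro type invariants are compared with skein theory in \cite{CGHP}, and with surgery invariants in the ungraded setting in \cite{BCG}. The description of a quantum group over a Levi subalgebra is Majid's double bosonization \cite{Ma}, applied to $\slto$ by Creutzig and Lentner \cite{CL}. Proposition \ref{P:trace} is a relative form of the relation between modified traces and integrals \cite{BBG}. The treatment of Gaussian sums adapts the Laplace transform method of \cite{Le,BBL,BCL}. For $\sll_2$, unified invariants of arbitrary links in integral homology spheres appear in \cite{GL}. Ferrari and Putrov \cite{FP} attach $q$-series of a different kind to $\slto$ and plumbed manifolds. We do not know of an earlier unification theorem for a Lie superalgebra with isotropic roots. Manifolds with $H_1(M;\Z/2)\neq0$ are not covered by Theorem \ref{T:main}.

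\section{Preliminaries}

\subsection{Notation}
Fix $l\geq3$. Let $r=l$ if $l$ is odd and $r=l/2$ if $l$ is even, and set $\nu=2l/r\in\{2,4\}$. For $z\in\C$ put
$$q^z=e^{2\pi iz/l},\qquad Q^z=q^{2z},\qquad \{z\}=q^z-q^{-z},\qquad [z]=\{z\}/\{1\}.$$
In polynomial rings and their completions, $q$ and $Q=q^2$ are indeterminates. An element of $\C$ or $\C/\Z$ is \emph{generic} if it is not in $\frac14\Z$. We also set
$$\zeta=-2lr,\qquad \alpha_0=\tfrac l4-\tfrac12,\qquad\text{so that } Q^{\alpha_0}=-q^{-1}.$$

\subsection{Cyclotomic completions}
Let $c$ be a positive integer dividing a power of $b$. Let $\Rh_{b,c}$ be the completion of $\Z[1/b][s]$ along the $\Phi_{bl}$ with $l=cl_0$ and $l_0$ prime to $b$.

\begin{lemma}\label{L:ring}\
\begin{enumerate}
\item $\Rh_b=\prod_c\Rh_{b,c}$, and the maps $\ev_l$, $l\geq3$, are jointly injective.
\item Let $g$ be a product of cyclotomic polynomials in $s$. Suppose that the Taylor series of $x\in\Rh_b$ at each root of each $\Phi_{bl}$ vanishes at least to the order of $g$. Then $x$ is uniquely divisible by $g$.
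\item In $\Rh_{b,c}$ we can write $Q=Q_cQ_0$, where $Q_c^c=1$ and $Q_0$ has a distinguished $b$-th root. At a point where $Q$ has order $\rho$, the value of $Q_c$ has order $c$, and the values of $Q_0$ and $Q_0^{1/b}$ have order $\rho/c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct polynomials $\Phi_m,\Phi_n$ generate the unit ideal of $\Z[1/b][s]$ unless $m/n$ is a power of a prime not dividing $b$. This gives the product decomposition. Injectivity on each factor is \cite[Theorem 6.1]{H1}, applied to the orders $bcp^k$ for a prime $p\nmid b$.

For (2), the $\Phi_n$ with $b\nmid n$ are units, so we may assume that $g$ is a product of $\Phi_{bl}$'s. Then $g$ is not a zero divisor, and $\Rh_b/(g)=\Z[1/b][s]/(g)$ embeds in $\C[s]/(g)$.

For (3), work in one of the quotient rings defining $\Rh_{b,c}$. By the binomial series, a unipotent element has a unique unipotent $b$-th root. So a unit with a unipotent power is uniquely the product of an element killed by a power of $b$ and an element $x$ with $x^N$ unipotent for some $N$ prime to $b$. Elements of the second kind form a uniquely $b$-divisible group. Apply this to $Q$ and pass to the limit.
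\end{proof}

\subsection{The state sum}\label{SS:TV}
The category of \cite{AG} is graded by $\C/\Z$. Its simple objects of generic degree $a$ are the modules $V(n,\alpha)$ with $0\leq n\leq r-2$ and $\alpha\in a$, where $\alpha$ is taken modulo $l$. It has a modified trace $\qt$, with dimension $\qd$, and a map
$$\bb(V(n,\alpha))=(2+q+q^{-1})[n+1]/\D .$$
Choose a quasi-regular triangulation of $M$ in which $L$ is a union of edges passing through all vertices. Choose a cocycle $\Phi$ with generic values representing $\omega$. Then
\begin{equation}\label{E:TV}
TV_l(M,L,\omega)=\sum_{\varphi}\ \prod_{e\not\subset L}\qd(\varphi(e))\prod_{e\subset L}\bb(\varphi(e))\ \operatorname{cntr}\Big(\bigotimes_T|T|_\varphi\Big).
\end{equation}
Here $\varphi$ colors each edge $e$ by a simple object of degree $\Phi(e)$, and $|T|_\varphi$ is the modified evaluation of the graph dual to the tetrahedron $T$. The contraction along a face with boundary object $X$ uses the pairing $\qt(xx')$ between $\Hom(\unit,X)$ and $\Hom(X,\unit)$, both taken modulo its radical.

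We make three conventions explicit. Morphisms are even, and the highest weight vector of $V(n,\alpha)$ has parity $n$, as it does inside a tensor product of modules $V(0,\beta)$. Next, $\D$ is the sum of $(2+q+q^{-1})^2[n+1]^2$ over all $l(r-1)$ simple objects of one degree, as the axiom for $\bb$ requires. (The value printed in \cite{AG} has $r^2$ in place of $lr$, which is the same for odd $l$.) Lastly, by Euler's formula \eqref{E:TV} does not change when $\qt$ is rescaled. We scale it so that
\begin{equation}\label{E:d}
\qd(V(n,\alpha))=(-1)^n\frac{\{n+1\}}{\{\alpha\}\{\alpha+n+1\}}.
\end{equation}

\section{Quantum $\slto$ over its even part}

\subsection{The unrolled superalgebra}
Let $U$ be the unrolled superalgebra of \cite{AG}. It has generators $E_i,F_i,K_i^{\pm1},h_i$ for $i=1,2$, with $E_2,F_2$ odd, and Cartan matrix $\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$. We impose $E_1^r=F_1^r=0$ and that the odd root vectors square to zero. These relations hold on all modules of \cite{AG}. The coproduct is given by
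$$\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i+1\otimes F_i .$$
Modules are finite dimensional weight modules on which $K_i=q^{h_i}$, the eigenvalues of $h_1$ are integers, and the parity is $h_1$ modulo $2$. The \emph{degree} of a module is $h_2$ modulo $\Z$. Modules form a pivotal category with pivot $K_2^{-2}$. By \cite{Ha,AG} it has a braiding $c$ for every $l$, whose Cartan part is $q^{-h_1\otimes h_2-h_2\otimes h_1-2h_2\otimes h_2}$.

Let $U_0$ be the subalgebra generated by $E_1,F_1$ and the $K_i^{\pm1},h_i$. It is generated by unrolled quantum $\sll_2$ and the central element $y=h_2+h_1/2$, which we call the \emph{charge}. Its $R$-matrix and pivot are
\begin{equation}\label{E:factor}
R_0=R_{\sll_2}\,Q^{-y\otimes y},\qquad K_2^{-2}=K_1Q^{-y}.
\end{equation}
We write $c^0$ for the braiding of $U_0$-modules. All traces $\tr$ and partial traces $\ptr$ are taken on the right.

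For $0\leq n\leq r-1$ let $W(n,\alpha)$ be the simple $U_0$-module with highest weight $(h_1,h_2)=(n,\alpha)$. Its charge is $y=\alpha+n/2$, and its quantum dimension and twist are
$$\dim W(n,\alpha)=(-1)^n[n+1]Q^{-y},\qquad \theta=Q^{-\alpha(\alpha+n+1)}.$$
A $U_0$-module is \emph{tilting} if it is a retract of a sum of tensor products of modules $W(0,\alpha)$ and $W(1,\alpha)$. It is \emph{negligible} if it is a retract of $W(r-1,0)\otimes Y$ with $Y$ tilting. By the Clebsch-Gordan rule, a tilting module is a direct sum of modules $W(n,\alpha)$ with $n\leq r-2$ and a negligible module. For $U_0$-linear maps we write $\phi\equiv\phi'$ if $\phi-\phi'$ factors through a negligible module. This relation is preserved by composition, tensor product and partial trace, and it implies $\tr\phi=\tr\phi'$.

\subsection{The odd part}
Put
$$\ee_1=\{1\}E_2,\quad \ee_2=\ad(E_1)\ee_1,\quad \ff_1=F_2K_2^{-1},\quad \ff_2=\ad(F_1)\ff_1 .$$
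Under the adjoint action of $U_0$, the $\ee_i$ span a module $N_+\cong W(1,-1)$ and the $\ff_i$ span a module $N_-\cong W(1,0)$. These generate quantum exterior algebras $\Lambda_\pm=\C\oplus N_\pm\oplus\Lambda_\pm^2$, with top elements $\ee=\ee_1\ee_2$ and $\ff=\ff_1\ff_2$. The product $N_\pm\otimes N_\pm\to\Lambda^2_\pm$ is the $\sll_2$ cap. We have $\Delta(N_\pm)\subset N_\pm\otimes1+U_0\otimes N_\pm$, and the PBW theorem \cite{Ya} gives $U=\Lambda_-\otimes\Lambda_+\otimes U_0$. We filter $U$ by the number of odd generators.

For a $U$-module $X$ the action maps $a_\pm:\Lambda_\pm\otimes X\to X$ are $U_0$-linear. Let $\ev:N_+\otimes N_-\to\unit$ be the invariant pairing with $\ev(\ee_1\otimes\ff_1)=1$.

\begin{lemma}\label{L:odd}
On $N_+\otimes N_-\otimes X$ we have
\begin{equation}\label{E:comm}
a_+(1\otimes a_-)=a_-(1\otimes a_+)\big((c^0_{N_-,N_+})^{-1}\otimes1\big)+(\ev\otimes1)\big(1\otimes(1-c^0_{X,N_-}c^0_{N_-,X})\big).
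\end{equation}
Moreover $c_{X,Y}=c^0_{X,Y}(1+\Theta_1+\Theta_2)$, where, up to a factor $\pm q^j$ independent of $l$,
$$\Theta_k=(a_+c^0_{X,\Lambda_+^k}\otimes a_-)(1\otimes\coev\otimes1),\qquad \coev:\unit\to\Lambda_+^k\otimes\Lambda_-^k .$$
\end{lemma}
\begin{proof}
Both sides of \eqref{E:comm} are $U_0$-linear and $\ee_1\otimes\ff_1$ generates $N_+\otimes N_-$. So it is enough to compare them on $\ee_1\otimes\ff_1\otimes x$. There the identity reads $\ee_1\ff_1+\ff_1\ee_1=1-K_2^{-2}$, which is a defining relation.

The $R$-matrix of $U$ is $R_0$ times the product of the two odd root factors, conjugated by the Cartan part. The term of degree $k$ in this product lies in $\mathsf S^{-1}(\Lambda_+^k)\otimes\Lambda_-^k$, where $\mathsf S$ is the antipode. It is $U_0$-linear because $c$ and $c^0$ are, so it is a multiple of the canonical element. The multiple is $\pm q^j$, because the factors $\{1\}$ of the $R$-matrix are absorbed in the $\ee_i$. Finally, $x\otimes n\mapsto \mathsf S^{-1}(n)x$ agrees with $a_+c^0$ up to such a factor, as one sees on $n=\ee_1$ and $n=\ee$.
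\end{proof}

\subsection{Induced modules}
For a $U_0$-module $W$ set
$$K(W)=U\otimes_{U_0\Lambda_+}W=\Lambda_-\otimes W,\qquad P(W)=U\otimes_{U_0}W=\Lambda_-\otimes\Lambda_+\otimes W,$$
where $N_+$ acts by zero on $W$ in the first formula. Then $V(n,\alpha)=K(W(n,\alpha))$. Let $\iota:W\to P(W)$ be the inclusion and let $\pi:P(W)\to W$ be the coefficient of $\ff\ee$. Both maps are $U_0$-linear.

\begin{lemma}\label{L:ind}
Let $W,W'$ be $U_0$-modules and let $Y$ be a $U$-module.
\begin{enumerate}
\item If $W\otimes Y$ has generic degree then $K(W)\otimes Y\cong K(W\otimes Y)$.
\item If $W$ has generic degree then $K(W')\otimes K(W)^*\otimes Y\cong P(W'\otimes W^*\otimes Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w\in W\subset K(W)$ be a $U_0$-highest weight vector of weight $(n,\alpha)$. The relations of $U$ give $E_2E_1E_2F_2F_1F_2\,w=[\alpha][\alpha+n+1]w$, that is,
\begin{equation}\label{E:Shap}
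\ee\ff\, w=q^{-2\alpha-n-1}\{\alpha\}\{\alpha+n+1\}\,w .
\end{equation}
So in generic degree $\ee\ff$ is invertible on $W$. Every non-zero submodule of $K(W)$ meets $\ff W$. Hence the canonical map from $K(W)$ to the dual of $U\otimes_{U_0\Lambda_-}W^*$ is injective, and so bijective. In particular $K(W)$ is free over $\Lambda_+$, and its space of $N_+$-invariants is $W$.

In (1), the module $X=K(W)\otimes Y$ is induced from the $U_0\Lambda_+$-module $W\otimes Y$. So it is filtered by modules $K(W'')$ of generic degree. Taking $N_+$-invariants is exact on $\Lambda_+$-free modules, and therefore $K(X^{N_+})\to X$ is an isomorphism. Dividing by $N_-X$ gives $X^{N_+}\cong W\otimes Y$.

In (2), we have just identified $K(W)^*$ with $\Lambda_+\otimes W^*$. The natural map $P(W'\otimes W^*\otimes Y)\to K(W')\otimes K(W)^*\otimes Y$ is triangular for the filtration by odd generators, with invertible diagonal.
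\end{proof}

\subsection{Webs}
Let $W_1,W_2,\dots$ be $U_0$-modules. A \emph{web} is a $\Z[q^{\pm1}]$-linear combination of $U_0$-colored diagrams of the following kind. The strands colored by the $W_i$ have no coupons. All other strands are colored by modules $W(0,j)$ and $W(1,j)$ with $j\in\Z$. Their coupons are charge preserving maps whose $\sll_2$ parts are cups, caps or identities.

\begin{lemma}\label{L:web}
Consider a tangle whose $i$-th component is colored by $K(W_i)$ or $P(W_i)$. Each matrix entry of its evaluation, for the gradings of $\Lambda_\pm$, is given by a web which depends neither on $l$ nor on the $W_i$. In this web the $W_i$-strand follows the $i$-th component.
\end{lemma}
\begin{proof}
Both kinds of color have the form $\Lambda_-\otimes Y$ with $Y=W$ or $Y=\Lambda_+\otimes W$. The map $a_-$ is multiplication, and on $Y$ the map $a_+$ is zero or multiplication. Formula \eqref{E:comm} shows that $a_+$ is a web on $N_+\otimes N_-\otimes Y$. A second application shows that it is a web on $N_+\otimes\Lambda_-^2\otimes Y$ after composition with $N_+\otimes N_-\otimes N_-\to N_+\otimes\Lambda^2_-$. By the zigzag identity this last map has a section which is a web. Thus $a_\pm$ are webs.

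By Lemma \ref{L:odd} the braiding is a web. So is its inverse, since $(\Theta_1+\Theta_2)^3=0$. The duality morphisms of $U$ are those of $U_0$.
\end{proof}

\section{The modified trace and the surgery invariant}

\subsection{The ribbon category $\cat$}
For $k\in\Z$ let $\sigma(k)$ be the one dimensional $U$-module of weight $(0,lk)$. It has dimension $1$ and twist $1$. Its braiding with a module of degree $a$ is the flip times $e^{-4\pi ika}$.

Let $\cat$ be the category of retracts of sums of tensor products of the $\sigma(k)$ and the $V(0,\alpha)$ with $\alpha$ generic. Let $\ideal$ be the ideal generated by these $V(0,\alpha)$. The twist of $V(0,\alpha)$ equals that of its dual $V(0,-\alpha-1)$, so $\cat$ is ribbon. Forgetting $h_1,h_2$ sends $\sigma(k)$ to $\unit$, and pulls the trace of \cite{AG} back to a modified trace $\qt$ on $\ideal$. We write $F'$ for the associated invariant of closed graphs.

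By Lemma \ref{L:ind}, the objects of generic degree are the modules $K(W)$ with $W$ tilting, and $P(W)\in\ideal$ for every tilting $W$. If $W$ is negligible and of generic degree, then $K(W)$ is a retract of some $V(r-1,\beta)\otimes Y$. All its endomorphisms then have trace zero, even after forgetting $h_1,h_2$. Thus, up to such summands, an object of generic degree is a sum of modules $V(n,\alpha)$ with $n\leq r-2$. Apply this to the product of two of the three factors of a boundary object $X$ in \eqref{E:TV}. It shows that the multiplicity space of $X$ is
\begin{equation}\label{E:mult}
\bigoplus_{k\in\Z}\Hom_\cat(\sigma(k),X)/\text{radical}.
\end{equation}

To $V=V(n,\alpha)$ attach the pair $(u,v)=(\alpha,\alpha+n+1)$. A loop colored by $V'$ acts on the highest weight vector of $V$ through the supercharacter of $V'$. This gives the value $\Ho$ of $F'$ on the positive Hopf link. Together with the twist and \eqref{E:d} we have
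\begin{gather}
\Ho(V,V')=(-1)^{n+n'}\big(Q^{-uv'-vu'}-Q^{-uu'-vv'}\big),\qquad \theta_V=Q^{-uv},\label{E:Hopf}\\
\qd(V)=(-1)^n\delta(u,v),\qquad \delta(u,v)=\frac1{1-Q^{-u}}-\frac1{1-Q^{-v}}.\notag
\end{gather}
Let $d_0=\qd(V(0,\alpha_0))=-\{1\}/(2+q+q^{-1})$. Substituting in \eqref{E:Hopf} we find
\begin{equation}\label{E:bHopf}
\Ho(V(0,\alpha_0),V(n,\alpha))=d_0\D\,e^{-2\pi i\alpha}\,\bb(V(n,\alpha)),\qquad d_0^2\D=\zeta .
\end{equation}

\subsection{The trace on induced modules}

\begin{proposition}\label{P:trace}
There is a constant $\tau=\pm q^j\{1\}$, with sign and exponent independent of $l$, such that
$\qt(\phi)=\tau\tr_W(\pi\phi\iota)$ for all tilting $W$ and all $\phi\in\End_U(P(W))$.
\end{proposition}
\begin{proof}
Take $V=V(0,\alpha)$ generic, with highest weight vector $w$. Then $P(\unit)\cong V\otimes V^*$, with generator $w\otimes w^*$, so $P(\unit)$ has a non-zero invariant vector. Such a vector is killed by $N_-$ and has charge zero. It is therefore a multiple of $\ff\ee\cdot1$. Let $\eta:\unit\to P(\unit)$ send $1$ to $\ff\ee\cdot 1$, and let $\varepsilon:P(\unit)\to\unit$ send the generator to $1$. Define $\tau=\qt(\eta\varepsilon)$.

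By \eqref{E:Shap}, the coefficient of $w\otimes w^*$ in $\ff\ee(w\otimes w^*)$ is $\{\alpha\}\{\alpha+1\}$ times a signed monomial in $q$ and $q^\alpha$. So $\eta$ is this multiple of $\coev_V$. Also $\varepsilon$ is $Q^\alpha$ times the right evaluation. Hence $\tau$ is $\{1\}$ times a signed monomial, and the monomial does not involve $q^\alpha$ because $\tau$ is independent of $\alpha$.

Now let $P=P(W)$. Let $x_0\in P\otimes P^*$ be the $U_0$-invariant vector corresponding to $\iota\pi$, and let $G:P(\unit)\to P\otimes P^*$ send the generator to $x_0$. Then $G\eta$ corresponds to the $U$-linear endomorphism $\sum\pm z_{(1)}\,\iota\pi\,\mathsf S(z_{(2)})$, where $z=\ff\ee$. On $\iota(W)$ only the term in which $z_{(2)}$ has four odd generators survives. This term of $\Delta(z)$ is $k\otimes z$ with $k\in U_0$ group-like. Modulo lower terms, $\mathsf S(z)$ is a non-zero scalar $\kappa$ times $k^{-1}z$. Therefore $G\eta=\kappa\coev_P$, with $\kappa$ independent of $W$.

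Let $\psi:P\otimes P^*\to\unit$ be $\phi\otimes1$ followed by the right evaluation. Then $\psi G=\psi(x_0)\varepsilon$ and $\psi(x_0)=\tr_W(\pi\phi\iota)$. The partial trace property and cyclicity give
$$\kappa\,\qt(\phi)=\qt(G\eta\psi)=\qt(\eta\psi G)=\tau\tr_W(\pi\phi\iota).$$
The case $W=\unit$, $\phi=\eta\varepsilon$ shows that $\kappa=1$.
\end{proof}

\subsection{A Kirby color without poles}
For generic $a\in\C$ let $\Irr_a$ be the set of $V(n,\alpha)$ with $0\leq n\leq r-2$ and $\alpha-a\in\{0,\dots,l-1\}$. Let $\Irr^0_a$ be the corresponding set of modules $W(n,\alpha)$. The Kirby color is $\Omega_a=\sum_{V\in\Irr_a}\qd(V)V$.

\begin{proposition}\label{P:Kirby}
Let $X$ be tilting. Let $\rho_V\in\End_{U_0}(X\otimes V)$ be natural in the object $V\in\cat$ of degree $a$, with $\rho_{V\otimes\sigma(k)}=\rho_V\otimes1$. Then
$$\sum_{V\in\Irr_a}\qd(V)\ptr_V(\rho_V)\equiv\sum_{W\in\Irr_a^0}\tau\dim(W)\,\ptr_W\big((1\otimes\pi)\rho_{P(W)}(1\otimes\iota)\big).$$
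\end{proposition}
\begin{proof}
Let $W$ and $V=K(W')$ be simple of degree $a$ with non-zero dimensions. By Lemma \ref{L:ind} we have $P(W)\cong K(W\otimes\Lambda_-^*)$. So the multiplicity of $V$ as a summand of $P(W)$ is that of $W'$ in $W\otimes\Lambda_-^*$. This equals the multiplicity of $W$ in $\Lambda_-\otimes W'=V$.

Let $x_i:V\to P(W)$ and $x^i:P(W)\to V$ be the inclusions and projections of these summands. Proposition \ref{P:trace}, applied to $x_ix^j$, gives
$$\tau\dim(W)\,(\pi x_i)(x^j\iota)=\delta_{ij}\,\qd(V)\,1_W .$$
So the maps $\tau\dim(W)\qd(V)^{-1}(x^i\iota)(\pi x_i)$ are orthogonal projections of $V$ onto copies of $W$. By the count above they exhaust these copies. Call their sum $\Pi_{V,W}$. Then $\sum_W\Pi_{V,W}\equiv1_V$.

By naturality and cyclicity, the term of $W$ on the right hand side of the proposition is $\equiv\sum_V\qd(V)\ptr_V(\rho_V(1\otimes\Pi_{V,W}))$. The summand does not change, modulo $\equiv$, when $V$ and $W$ are both tensored with $\sigma(k)$. So we may let $V$ run over $\Irr_a$ and $W$ over all simple modules, and the result follows.
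\end{proof}

\subsection{The surgery invariant}\label{SS:Z}
The effect of a $(-1)$-framed meridian colored by $\Omega_a$ on $V\in\Irr_a$ is $\Delta_-\theta_V$, where by \eqref{E:Hopf}
$$\Delta_-=\frac1{\delta(u,v)}\sum_{V'\in\Irr_a}\delta(u',v')\big(Q^{(u'-u)(v'-v)}-Q^{(u'-v)(v'-u)}\big).$$
Each pair $u'\not\equiv v'$ modulo $r$ occurs $l/r$ times. Each of the two fractions in $\delta(u',v')$ depends on one variable only. Summing first over the other variable gives $\Delta_-=2l$. In the same way $\Delta_+=-2l$, and so $\Delta_+\Delta_-=\nu\zeta$.

Take the quotient of $\cat$ by the morphisms whose tensor product with a generic $V(0,\alpha)$ lies in the radical of $\qt$. We have shown that this quotient is a non-degenerate relative pre-modular category, with periodicity group $\sigma(\Z)$. By \cite[Theorem 4.7]{CGP}, in the generality of \cite{DR}, it gives the following invariant. Let $T$ be a framed oriented link in a closed oriented manifold $N$, colored by generic modules $V(0,\alpha_j)$. Let $\xi\in H^1(N\setminus T;\C/\Z)$ take the value $\alpha_j$ on the $j$-th meridian. Present $(N,T)$ by surgery on $S=S_1\cup\dots\cup S_n$, so that the values $a_i$ of $\xi$ on the meridians of the $S_i$ are generic. This can be arranged by sliding $T$ over $S$. Color $S_i$ by $\Omega_{a_i}$. Then
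$$Z(N,T,\xi)=F'(S\cup T)/(\Delta_+^{n_+}\Delta_-^{n_-})$$
is a topological invariant, where $(n_+,n_-)$ is the signature of $S$. When $N$ is an integral homology sphere $\xi$ is unique and we omit it.

Cut $T_1$ open and present $S$ as the closure of a string link. Since $\xi$ vanishes on the longitudes of $S$, Proposition \ref{P:Kirby} applies to each $S_i$ in turn. It follows that $Z/\qd(V(0,\alpha_1))$ extends holomorphically to non-generic colors and classes.

\subsection{Two skein identities}
Let $X\in\ideal$ have degree $0$. Let $\Enc_a\in\End(X)$ be given by a $0$-framed circle of color $\Omega_a$ linking $X$ positively. Let $x_{k,p}:\sigma(k)\to X$ and $x^{k,p}:X\to\sigma(k)$ be bases modulo the radical, dual for the pairing $\qt(xx')$.

\begin{lemma}[Cutting Lemma]\label{L:cut}
Let $X=P(W)$ with $W$ tilting of degree $0$. Modulo the radical of $\qt$, the map $\Enc_a$ extends holomorphically to all $a$, and
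$$\frac1\nu\sum_{j=0}^{\nu-1}\Enc_{a+j/4}=\zeta\sum_{k,p}e^{-8\pi ika}\,x_{k,p}x^{k,p}.$$
For $X=V\otimes V^*$ with $V=V(0,\alpha)$ generic, $\Enc_a=\zeta\,\qd(V)^{-1}\coev\circ\ev$ for every $a$.
\end{lemma}
\begin{proof}
Both sides respect direct sums. If $W$ is negligible then all of $\End(X)$ is in the radical, by Proposition \ref{P:trace}. So let $W=W(m-1,p)$ with $1\leq m\leq r-1$ and $p\in\Z$.

Apply Proposition \ref{P:Kirby} to the double braiding $c_{P,X}c_{X,P}$, where $P$ is the induced module on the circle. Each braiding applies at most two odd generators to $P$, and $\pi$ requires four. So both braidings contribute through $\Theta_2$, and the last odd operator applied to $X$ is $\ff$. Thus $\Enc_a$ is $\equiv$ to a $U_0$-linear map with image in $\ff X$. By conservation of charge, this map restricts on $\iota(W)$ to a multiple of $w\mapsto\ff\ee w$. Let $\mathsf N\in\End_U(X)$ extend $w\mapsto\ff\ee w$. By Proposition \ref{P:trace}, $\qt(\mathsf N)=\tau\dim W\neq0$ and
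$$\Enc_a=\qt(\Enc_a)\,\mathsf N/\qt(\mathsf N)\quad\text{modulo the radical}.$$

To find the trace, write $X\cong V(m-1,p+\beta)\otimes V(0,-\beta-1)$ with $\beta$ generic. Then $\qt(\Enc_a)$ is a sum over $\Irr_a$ of products of two Hopf link values. With $y$ the charge of $W$, formula \eqref{E:Hopf} gives
$$\qt(\Enc_a)=(-1)^{m-1}\sum_{i=0}^{l-1}Q^{-2y(a+i)}\sum_{m'=0}^{r-1}\big(Q^{-pm'}-Q^{-(p+m)m'}\big)\big(Q^{m'}-1\big).$$
This is holomorphic in $a$. Its average over $a+j/4$ vanishes unless $y=lk$ for an integer $k$. In that case $m$ is odd and $p\equiv(1-m)/2$ modulo $r$, so the sum over $m'$ is $-2r$ if $m=1$ and $0$ otherwise. Hence the average is $\zeta e^{-8\pi ika}$ for $W=\sigma(k)$, and is zero for the other $W$.

On the other side, $\Hom_U(X,\sigma(k))=\Hom_{U_0}(W,\sigma(k))$. It is non-zero only for $W=\sigma(k)$, and then $\sum_px_{k,p}x^{k,p}=\mathsf N/\qt(\mathsf N)$. This proves the first formula. The second is the case $W=\unit$, where $y=0$ and no average is needed.
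\end{proof}

\begin{remark}\label{R:generic}
Circles as in the lemma may be treated as if their degree were generic. Indeed, sliding a strand of color $V(0,\alpha)$ over such a circle changes its degree from $a$ to $a\pm\alpha$. When both degrees are generic this preserves the evaluation. By continuity in $a$, the slid link computes the evaluation with $\Enc_a$ whenever $a\pm\alpha$ is generic.
\end{remark}

\begin{lemma}\label{L:shift}
Consider a link in $S^3$ whose components have generic colors $V(n_j,\alpha_j)$ with $n_j\leq r-2$. Suppose $n_j=0$ for some $j\neq i$, and put $\ell=\sum_j\lk_{ij}\alpha_j$, where $\lk_{ii}$ is the framing. Replacing the $i$-th color $V$ by $V(r-2-n_i,\alpha_i+n_i+1)$ multiplies $\qd(V)F'$ by $Q^{-r\ell}$.
\end{lemma}
\begin{proof}
Cut open a component with $n_j=0$ and use Lemma \ref{L:web}. Up to negligible summands, the replacement tensors $W_i$ with $\mathbb J=W(r-2,1)$. This module is invertible up to negligible summands. It has twist $1$, and its left and right dimensions are $(-1)^{r+1}$. Comparing twists shows that its double braiding with $W(n,\alpha)$ is $Q^{-r\alpha}$, which is $1$ on the auxiliary strands of a web. So the $\mathbb J$-colored loop can be removed at the cost of $(-1)^{r+1}Q^{-r\ell}$. By \eqref{E:Hopf}, $\qd(V)$ is also multiplied by $(-1)^{r+1}$.
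\end{proof}

\section{The product formula}

\subsection{Statement}
Suppose $H_1(M;\Z/2)=0$. Orient and frame $L$. There is a unique $\xi_0\in H^1(M\setminus L;\C/\Z)$ with $4\xi_0=0$ and with value $\alpha_0$ on every meridian. For $\eta\in H^1(M;\C/\Z)$, color all components of $L$ by $V(0,\alpha)$ and set
$$Z_\alpha(M,L,\eta)=Z\big(M,L,\;\xi_0+\eta+(\alpha-\alpha_0)\lk(\,\cdot\,,L)\big)\big/\qd(V(0,\alpha)),$$
where $\lk$ is the rational linking number. This is holomorphic in $\alpha$. Since $H^1(M;\C/\Z)$ has odd order, $\omega/2$ is well defined.

\begin{theorem}\label{T:product}
For every $l\geq3$,
$$\D\cdot TV_l(M,L,\omega)=e^{2\pi i\,\omega(L)}\,Z_{\alpha_0}(M,L,\omega/2)\;Z_{\alpha_0}(-M,-L,-\omega/2).$$
\end{theorem}

The sign of $\omega$ on the right depends on an orientation convention for the graphs dual to the tetrahedra. We fix it in Step 1. The other convention replaces $\omega$ by $-\omega$.

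\subsection{Proof}
Take $\alpha$ close to $\alpha_0$ and not real. Put $\xi_\pm=\xi_0\pm\omega/2+(\alpha-\alpha_0)\lk(\,\cdot\,,L)$. Let $n_0$ be the number of vertices of the triangulation. It is also the number of edges in $L$.

\textbf{Step 1. The chain-mail link.}
Let $\mathcal H\subset M$ be a regular neighborhood of the dual $1$-skeleton and let $\Sigma=\partial\mathcal H$. Each edge $e$ gives a curve $\beta_e\subset\Sigma$ encircling it, which we orient as a negative meridian of $e$ and frame by $\Sigma$. A spanning tree writes $\mathcal H$ as a ball $B$ with $g$ handles, each dual to a face. Choose disjoint loops $\gamma_i\subset\Sigma$, where $\gamma_i$ runs once along the $i$-th handle, parallel to the curves $\beta_e$ there, and returns by an arc in $\partial B$.

Embed $\mathcal H$ in $S^3$ so that the $\gamma_i$ bound disjoint discs in the exterior. Let $A_i$ be a $0$-framed circle around the $i$-th handle, linking $\gamma_i$ positively. For each edge $e$ of $L$, oriented as $L$, let $\mu_e$ be a small positive meridian of $\beta_e$.

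Let $M'$ be $M$ with a ball removed around each vertex. As in \cite{Ro}, surgery on the $A_i$ and the $\beta_e$ gives $N=\partial(M'\times[0,1])$. The loop $\mu_e$ becomes $\partial(e\times[0,1])$. Let $T$ be the union of the $\mu_e$.

Give $\mu_e$, $\beta_e$ and $A_i$ the degrees $\alpha$, $\Phi(e)$ and $a_i=\xi_-(\gamma_i)$. They define a class $\xi$ on the link complement. It vanishes on the longitude of $A_i$ because $\Phi$ is a cocycle. On a loop of $\Sigma$ pushed out of $\mathcal H$ it equals $\xi_-$. On the same loop pushed into $\mathcal H$ it equals $\xi_-+\omega=\xi_+$, because the two push-offs differ by meridians of the $\beta_e$ which the loop crosses. The value on the longitude of $\beta_e$ is therefore $\xi_+(\beta_e)+\alpha=0$ if $e\subset L$, and $\xi_+(\beta_e)=0$ otherwise. So $\xi$ is a class on $N\setminus T$. It restricts to $\xi_+$ and $\xi_-$ on the two copies of $M'\setminus L$.

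Color $\mu_e$ by $V(0,\alpha)$, $\beta_e$ by $\Omega_{\Phi(e)}$, and $A_i$ by $\nu^{-1}\sum_{j=0}^{\nu-1}\Omega_{a_i+j/4}$. Let $G(\alpha)$ be the value of $F'$, interpreted by Remark \ref{R:generic}. We compute it in two ways.

\textbf{Step 2. The state sum.}
Expanding the colors of the $\beta_e$ gives a sum over states $\varphi$. The loop $\mu_e$ changes the weight $\qd(\varphi(e))$ into $\Ho(V(0,\alpha),\varphi(e))$. By \eqref{E:bHopf} this tends to $d_0\D e^{-2\pi i\Phi(e)}\bb(\varphi(e))$ as $\alpha\to\alpha_0$.

The three strands through $A_i$ form an object $P(W)$, by Lemma \ref{L:ind}. The Cutting Lemma replaces them by a sum of pairs of dual coupons joined by a strand of color $\sigma(k)$, with coefficient $\zeta e^{-8\pi ika_i}$. Pull the coupons back to $\partial B$. Move the $\sigma(k)$-strand across the disc bounded by $\gamma_i$, until it lies just outside the arc $\gamma_i\cap\partial B$. A crossing of sign $\epsilon$ with $\beta_e$ is the flip times $e^{-4\pi ik\epsilon\Phi(e)}$. The sum of the $\epsilon\Phi(e)$ is the value of $\xi$ on the inner push-off of $\gamma_i$ minus its value on the outer one, namely $(\xi_+-\xi_-)(\gamma_i)$. So erasing the $\sigma(k)$-strand leaves the coefficient
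$$\zeta\,e^{-4\pi ik(\xi_++\xi_-)(\gamma_i)}.$$
At $\alpha=\alpha_0$ this is $\zeta$, since $2(\xi_++\xi_-)=4\xi_0=0$.

What remains is a planar graph on $\partial B$, evaluated in the category of \cite{AG}. By \eqref{E:mult}, its coupons run over dual bases of the multiplicity spaces of the $g$ faces. Cut it along the faces in the spanning tree, using the identity $\qt(xx')=\sum_p\qt(xx^p)\qt(x_px')$ for dual bases $x_p,x^p$. The result is the contraction of $6j$-symbols in \eqref{E:TV}. Hence
\begin{equation}\label{E:G1}
\lim_{\alpha\to\alpha_0}G(\alpha)=\zeta^g(d_0\D)^{n_0}\,e^{-2\pi i\omega(L)}\,TV_l(M,L,\omega).
\end{equation}

\textbf{Step 3. The surgery invariant of $N$.}
Consider the term of $G(\alpha)$ with shifts $j_1,\dots,j_g$. In it the longitude of $\beta_e$ has degree $\ell_e=\frac14\sum_i\lk(\beta_e,A_i)j_i$. Since $4\ell_e\in\Z$, the colors of $\beta_e$ matter only up to $\sigma(\Z)$. The replacement in Lemma \ref{L:shift} permutes these colors. So the term vanishes unless $Q^{r\ell_e}=1$ for all $e$, that is, unless $\nu$ divides every $4\ell_e$. The matrix $\lk(\beta_e,A_i)$ presents $H_1(M)$, so this condition says that $(j_i)$ is a homomorphism $H_1(M)\to\Z/\nu$. Only $j=0$ survives.

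The linking matrix of the $A_i$ and $\beta_e$ has size $2g+n_0-1$ and nullity $b_1(N)=n_0-1$. The $A_i$ span an isotropic subspace of dimension $g$ which meets the kernel trivially. So $n_+=n_-=g$, and
\begin{equation}\label{E:G2}
G(\alpha)=\nu^{-g}(\Delta_+\Delta_-)^gZ(N,T,\xi)=\zeta^gZ(N,T,\xi).
\end{equation}

\textbf{Step 4. Splitting $N$.}
The pair $(N,T)$ is obtained from $(M,L)$ and $(-M,-L)$ by $n_0$ connected sums at points of $L$. The framing of $T$ induces mirror framings on $L$ and $-L$. The product in the theorem is the same for all such pairs of framings, since the twists cancel.

A surgery presentation of $(N,T)$ is therefore given by split presentations of the two pairs, with $n_0$ bands joining $L$ to $-L$. All bands but one are encircled by $0$-framed unknots. Put $d=\qd(V(0,\alpha))$. By the Cutting Lemma each unknot removes its band and contributes $\zeta/d$. The last band is a connected sum, and contributes $1/d$. Thus
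$$Z(N,T,\xi)=(\zeta/d)^{n_0-1}\,d\;Z_\alpha(M,L,\omega/2)\,Z_\alpha(-M,-L,-\omega/2).$$
Let $\alpha\to\alpha_0$ and compare with \eqref{E:G1} and \eqref{E:G2}. Since $d_0^2\D=\zeta$, the theorem follows. \qed

\section{The unified invariant}

\subsection{A Laplace transform}
For $k\geq0$ put
$$Y_k=\prod_{j=-k}^k(z-Q^jx),\qquad g_k=\{2k+1\}!/\{k\}!,$$
where $\{k\}!=\{1\}\cdots\{k\}$. Note that $Y_k$ changes sign when $x$ and $z$ are exchanged.

\begin{lemma}\label{L:Laplace}
Let $f$ be an integer dividing $b$. There is a $\Z[Q^{\pm1}]$-linear map $\Lap_f:\Z[Q^{\pm1},x^{\pm1},z^{\pm1}]\to\Rh_b$ such that
$$\ev_l\Lap_f(G)=\frac1r\sum_{i,j\in\Z/r}Q^{-fij}\,G(Q^i,Q^j)$$
for all $l\geq3$. Moreover $\Lap_f(Y_kG)$ is divisible by $g_k$ for all $k$ and $G$.
\end{lemma}
\begin{proof}
In the factor $\Rh_{b,c}$ define
$$\Lap_f(x^Az^B)=Q_0^{AB/f}\cdot\frac1c\sum_{i,j\in\Z/c}Q_c^{-fij+Ai+Bj}.$$
The sum over $(\Z/r)^2$ factors over $(\Z/c)^2\times(\Z/\frac rc)^2$. As $f$ is invertible modulo $r/c$, the second factor is $\frac rcQ_0^{AB/f}$. This proves the first claim.

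For the second we use Lemma \ref{L:ring}(2). Consider a point where $Q$ has order $\rho$, and let $h$ be the local coordinate $\log Q$, centered at this point. Then $Q_c$ is constant, and $Q_0^{1/f}$ is a $\rho$-th root of unity times $e^{h/f}$. A product of $\rho$ consecutive factors of $Y_k$ is congruent to $z^\rho-x^\rho$ modulo $\Phi_\rho(Q)$. So $Y_k$ lies in the $n$-th power of the ideal $(z^\rho-x^\rho,\Phi_\rho(Q))$, where $n=\lfloor(2k+1)/\rho\rfloor$.

Since $c$ divides $\rho$, the series $\Lap_f\big((z^\rho-x^\rho)^mx^Az^B\big)$ is a constant times
$$\sum_{p=0}^m(-1)^p\binom mp\exp\big(h(A+\rho p)(B+\rho m-\rho p)/f\big).$$
The coefficient of $h^j$ is an $m$-th finite difference of a polynomial in $p$ of degree at most $2j$. So the series vanishes to order at least $m/2$. As $\Phi_\rho(Q)$ vanishes to order $1$, it follows that $\Lap_f(Y_kG)$ vanishes to order at least $\lceil n/2\rceil$. The order of $g_k$ is $n-\lfloor k/\rho\rfloor$, and $\lfloor k/\rho\rfloor\geq\lfloor n/2\rfloor$.
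\end{proof}

For $n\in\Z$ we can now define
$$I(f,k,n)=-\operatorname{sgn}(f)\,\Lap_f\big((xz)^{-n-k-1}z\,Y_k\big)\big/g_k\ \in\Rh_b .$$

\subsection{Reduction to colored Jones polynomials}
Let $S=S_1\cup\dots\cup S_n$ be a link with diagonal linking matrix, and let $\Gamma$ be a framed link in its complement. Let $J_{S\cup\Gamma}(\mathbf m)$ be the colored Jones polynomial in which $S_i$ has the $m_i$-dimensional color and $\Gamma$ has the two dimensional one. It is normalized to be $[m]$ on the unknot. Let $S^0$ be $S$ with framings zero. We use the following case of \cite[Theorem 1.1]{BCL}, which generalizes the expansion of \cite{H2}.

\begin{theorem}[\cite{BCL}]\label{T:BCL}
If every $\lk(S_i,\Gamma)$ is even, then
$$J_{S^0\cup\Gamma}(\mathbf m)=\sum_{k_i\geq0}C_\Gamma(\mathbf k)\prod_{i=1}^n\frac{\prod_{j=-k_i}^{k_i}\{m_i+j\}}{g_{k_i}},$$
where $C_\Gamma(\mathbf k)\in\Z[q^{\pm1/2}]$ is divisible by $(1-Q)^{-1}\prod_{j=k+1}^{2k+1}(1-Q^j)$ for $k=\max k_i$.
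\end{theorem}

Each quotient in this formula is a $q$-binomial coefficient times $\{k_i\}!$, so it is a Laurent polynomial. The $C_\Gamma(\mathbf k)$ tend to zero in the cyclotomic topology. They vanish at the root of unity when $2k+1\geq r$.

Now let $(N,T)$ be presented by surgery on $S$, with framings $f_i$ dividing the odd number $b$. Keep the notation of Subsection \ref{SS:Z}, with $a_i\in\C$. Put $t_j=Q^{\alpha_j}$ and
$$\lambda_i=\sum_j\lk(S_i,T_j)\alpha_j,\qquad \kappa_i=f_ia_i+\lambda_i,\qquad \beta=\sum_{j,j'}\lk(T_j,T_{j'})\alpha_j\alpha_{j'},$$
with linking numbers taken in $S^3$. The $\kappa_i$ are integers because $\xi$ vanishes on the longitudes.

\begin{proposition}\label{P:formula}
There are finitely many links $\Gamma$ as in Theorem \ref{T:BCL}, with integers $\epsilon_i=\epsilon_i(\Gamma)$ and coefficients $p_\Gamma$, which depend only on a diagram of $S\cup T$ and have the following properties. We have $p_\Gamma C_\Gamma(\mathbf k)\in\Z[q^{\pm1},t_j^{\pm1}]$, and for every $l\geq3$
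$$\frac{Z(N,T,\xi)}{\qd(V(0,\alpha_1))}=Q^{-\beta}\sum_{\Gamma,\mathbf k}p_\Gamma C_\Gamma(\mathbf k)\prod_{i=1}^nQ^{-f_ia_i^2-2(\lambda_i+\epsilon_i)a_i}\,\ev_lI(f_i,k_i,\epsilon_i+\kappa_i).$$
In the last factor $\kappa_i$ may be replaced by any integer congruent to it modulo $r$.
\end{proposition}
\begin{proof}
\textbf{Step 1. Webs.}
Cut $T_1$ open and apply Proposition \ref{P:Kirby} to each $S_i$. Read off the resulting scalar on the summand $W(0,\alpha_1)$ of $V(0,\alpha_1)$, where maps that are $\equiv0$ contribute nothing. By Lemma \ref{L:web} we get a web independent of $l$. In it $T_j$ has color $W(0,\alpha_j)$, while $S_i$ has a color $W_i\in\Irr^0_{a_i}$ of dimension $m_i$ and charge $y_i$. The weight of $W_i$ is
$$\tau\dim W_i=\pm q^j(-1)^{m_i-1}\{m_i\}Q^{-y_i}.$$

Evaluate one diagram of the web by \eqref{E:factor}. The $\sll_2$ part is $\pm J_{S\cup\Gamma}(\mathbf m)$, where $\Gamma$ is formed by the two dimensional auxiliary strands. The parity of $W_i$ gives a sign $(-1)^{m_i-1}$, which cancels that in the weight. The charges form a cycle $\sum y_iS_i+\sum\alpha_jT_j+\frac12\gamma$, where $\gamma$ is an integral cycle congruent to $\Gamma$ modulo $2$. The crossings contribute $Q^{-w}$, where $w$ is the self-linking number of this cycle. The pivots contribute a monomial in $q$ and the $t_j$, and a power of $Q^{y_i}$ given by the rotation number of $S_i$. This rotation number is congruent to $f_i+1$ modulo $2$.

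Put $\bar y_i=y_i+\frac12$. The contribution of the diagram is then
\begin{equation}\label{E:term}
Q^{-\beta}\,p_\Gamma\sum_{\mathbf m}J_{S\cup\Gamma}(\mathbf m)\prod_i\{m_i\}\,q^{f_i/2}\sum_{\bar y_i}Q^{-f_i\bar y_i^2-2(\lambda_i+\epsilon_i)\bar y_i},
\end{equation}
where $2\epsilon_i$ is an integer congruent to $\lk(S_i,\Gamma)$ modulo $2$. Here $1\leq m_i\leq r-1$, and $\bar y_i$ runs over $a_i+m_i/2+\Z$ modulo $l$. The coefficient $p_\Gamma$ is a Laurent polynomial in $q^{1/2}$ and the $t_j$. For integer weights a web involves only integer powers of $q$. Hence so does $p_\Gamma J_{S^0\cup\Gamma}(\mathbf m)$.

\textbf{Step 2. Making the linking numbers even.}
The sum over $\bar y_i$ depends only on the parity of $m_i$. Suppose $\lk(S_i,\Gamma)$ is odd, and slide a component of $\Gamma$ over $S_i$. This exchanges the even and the odd part of the $\sll_2$ Kirby color (see \cite{Bl}). We compensate by substituting $\bar y_i+\frac12$ for $\bar y_i$.

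The result again has the form \eqref{E:term}, with $\epsilon_i$ replaced by $\epsilon_i+f_i/2$ and $p_\Gamma$ multiplied by $q^{-f_i/2}Q^{-\lambda_i-\epsilon_i}$. The number $\lk(S_i,\Gamma)$ changes by $\pm f_i$, and the other $\lk(S_{i'},\Gamma)$ do not change. The total framing of $\Gamma$ changes by an odd number, so $p_\Gamma J_{S^0\cup\Gamma}$ still has integer exponents. Thus we may assume that all $\lk(S_i,\Gamma)$ are even and all $\epsilon_i$ are integers. The expansion in Theorem \ref{T:BCL} is triangular, so $p_\Gamma C_\Gamma(\mathbf k)$ has integer exponents as well.

\textbf{Step 3. The Gaussian sums.}
Insert the expansion. Terms with $2\max k_i+1\geq r$ vanish on both sides of the proposition. In the other terms $g_{k_i}\neq0$ at the root of unity. Drop the index $i$ and put $u=\bar y-m/2$ and $v=\bar y+m/2$. The framing contributes $Q^{f(m^2-1)/4}$, so each component gives the factor
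$$\frac1{g_k}\sum_{u,v}Q^{-fuv-(\lambda+\epsilon)(u+v)}\,\{m\}\prod_{j=-k}^k\{m+j\}.$$
Write $u=a+i$ and $v=a+j$, and put $x=Q^i$ and $z=Q^j$. The summand becomes
$$Q^{-fa^2-2(\lambda+\epsilon)a}\;Q^{-fij}\,(xz)^{-\kappa-\epsilon-k-1}(z-x)\,Y_k .$$
It is periodic modulo $r$ in $i$, $j$ and $\kappa$, and it vanishes for $i\equiv j$. Every other pair $(i,j)$ modulo $r$ occurs $l/r$ times. By the antisymmetry of $Y_k$ we may replace $z-x$ by $2z$. Now apply Lemma \ref{L:Laplace} and divide by $\Delta_{\operatorname{sgn}f}=-2l\operatorname{sgn}(f)$.
\end{proof}

\subsection{The Links-Gould invariant in homology spheres}
\begin{proof}[Proof of Theorem \ref{T:LG}]
Present $M$ by a link with diagonal linking matrix and framings $f_i=\pm1$. Take $b=1$ and $a_i=-f_i\lambda_i$ in Proposition \ref{P:formula}, so that $\kappa_i=0$. The quadratic part of the exponent is
$$-\beta+\sum_if_i\lambda_i^2=-\sum_{j,j'}\lk_M(L_j,L_{j'})\alpha_j\alpha_{j'} .$$
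The factors $Q^{-2\epsilon_ia_i}$ are monomials in the $t_j$. For each of the finitely many $\Gamma$, the series $\sum_{\mathbf k}p_\Gamma C_\Gamma(\mathbf k)\prod_iI(f_i,k_i,\epsilon_i)$ converges in $\Hab[t_j^{\pm1}]$. Collecting these terms, and multiplying by a monomial in the $t_j$, gives $\LGh_{M,L}$.

It is unique by Lemma \ref{L:ring}(1), and so it is a topological invariant. It does not depend on the framing because $\theta_{V(0,\alpha)}=Q^{-\alpha(\alpha+1)}$. For $M=S^3$ take $S=\emptyset$. Then we get the scalar by which the cut link acts on $V(0,\alpha_1)$, as a Laurent polynomial in $q$ and the $t_j$. For equal colors this is the Links-Gould polynomial \cite{DKL,GP}. The normalized braiding has eigenvalues $-1$, $t$ and $t^{-1}q^{-2}$, which identifies the variables.
\end{proof}

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{T:main}]
Uniqueness is Lemma \ref{L:ring}(1). Let $N=M\#{-M}$, and let $T$ be the connected sum of $L$ and $-L$ along one component. Let $\eta\in H^1(N;\C/\Z)$ be the class $(\omega/2,-\omega/2)$. Then $\eta(T)=\omega(L)$, and the total self-linking number of $T$ in $N$ is zero. The invariant $Z_\alpha$ is multiplicative for this connected sum. So Theorem \ref{T:product} reads
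\begin{equation}\label{E:final}
\D\cdot TV_l(M,L,\omega)=e^{2\pi i\eta(T)}Z_{\alpha_0}(N,T,\eta).
\end{equation}

The linking form of $M$ has odd order, so it is a sum of cyclic forms $\langle a/f\rangle$ with $f$ a prime power dividing $b$. We have $\langle a/f\rangle\oplus\langle-a/f\rangle\cong\langle1/f\rangle\oplus\langle-1/f\rangle$, because $a$ is a difference of two squares modulo $f$. Thus the linking form of $N$ is presented by a diagonal matrix. Matrices presenting isomorphic linking forms are stably equivalent, and stable equivalence is realized by Kirby moves (see \cite{Oh2,Le}). Hence $N$ has a surgery presentation $S$ with diagonal linking matrix whose entries $f_i$ divide $b$.

Put $n_i=\lk(S_i,T)$, which we may assume non-zero. Let $w_i\in\frac1{f_i}\Z$ represent the value of $\eta$ on the meridian of $S_i$. Then $\eta(T)=\sum n_iw_i$, and the total self-linking number of $T$ in $S^3$ is $\sum n_i^2/f_i$. None of these data depends on $l$.

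Since $f_i^2\equiv1$ modulo $8$, the class $\xi_0$ takes the value $-f_in_i\alpha_0$ on the meridian of $S_i$. We apply Proposition \ref{P:formula} for $\alpha$ near $\alpha_0$ and pass to the limit. This gives its formula with
$$t_j=-q^{-1},\qquad\lambda_i=n_i\alpha_0,\qquad a_i=w_i-f_in_i\alpha_0 .$$
It remains to remove the dependence on $l$ which enters through $\alpha_0=(l-2)/4$. First,
$$\kappa_i=f_iw_i+(1-f_i^2)n_i\alpha_0\equiv f_iw_i-(1-f_i^2)n_i/2\pmod l,$$
and the right hand side is an integer independent of $l$. Second,
$$Q^{-2\epsilon_ia_i}=q^{-2\epsilon_if_in_i}\,Q^{-2\epsilon_iw_i}.$$
Third, the quadratic exponent is
$$-\beta-\sum_i(f_ia_i^2+2\lambda_ia_i)=K\alpha_0^2-2\alpha_0\sum_i(1-f_i^2)n_iw_i-\sum_if_iw_i^2,$$
where $K=-\sum_i(f_i^2-1)^2n_i^2/f_i$. The number $K$ is an integer because $\sum n_i^2/f_i$ is, and it is divisible by $8$. Therefore
$$Q^{K\alpha_0^2}=q^{K/2},\qquad Q^{-2\alpha_0(1-f_i^2)n_iw_i}=e^{-2\pi in_iw_i}\,Q^{(1-f_i^2)n_iw_i}.$$
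The product of the phases $e^{-2\pi in_iw_i}$ cancels the factor $e^{2\pi i\eta(T)}$ in \eqref{E:final}. Every remaining power of $Q$ has the form $Q^x=\ev_l(s^{2bx})$ with $x\in\frac1b\Z$ independent of $l$.

So the right hand side of \eqref{E:final} is $\ev_l$ of a series which does not depend on $l$. Its terms lie in $\Rh_b$ by Lemma \ref{L:Laplace}, and it converges by Theorem \ref{T:BCL}. Its sum is $\mathcal U(M,L,\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Insert Theorem \ref{T:LG} into Theorem \ref{T:product}. The exponential factors for $M$ and $-M$ cancel, and $Q^{\alpha_0}=-q^{-1}$. This gives the first formula. The values of an element of $\Hab$ lie in $\Z[e^{2\pi i/l}]$. Such an element is determined by its Taylor series at $1$, and by its values at infinitely many prime power orders \cite{H1}.

For $M=S^3$, reversing the orientation of $L$ preserves $LG_L$, and taking the mirror image inverts both variables \cite{DKL}. Hence $\mathcal U(S^3,L,0)=LG_L(-q^{-1},-q^{-1})\,LG_L(-q,-q)$. Finally, $LG_L(t,t^{-1})$ is the square of the Alexander polynomial \cite{Ko}, which gives the value at $q=1$.
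\end{proof}

\begin{thebibliography}{CGHP}

\bibitem[AG]{AG} C.~A.-M. Anghel, N. Geer, \emph{Modified Turaev-Viro invariants from quantum $\slto$}, J. Knot Theory Ramifications 29 (2020). arXiv:1705.03859.

\bibitem[AGP]{AGP} C.~A.-M. Anghel, N. Geer, B. Patureau-Mirand, \emph{Relative (pre)-modular categories from special linear Lie superalgebras}, J. Algebra 586 (2021). arXiv:2010.13759.

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet, A. Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. 27 (2021).

\bibitem[BBL]{BBL} A. Beliakova, I. B\"uhler, T. L\^e, \emph{A unified quantum $SO(3)$ invariant for rational homology 3-spheres}, Invent. Math. 185 (2011).

\bibitem[BCL]{BCL} A. Beliakova, Q. Chen, T. L\^e, \emph{On the integrality of the Witten-Reshetikhin-Turaev 3-manifold invariants}, Quantum Topol. 5 (2014). arXiv:1010.4750.

\bibitem[Bl]{Bl} C. Blanchet, \emph{Invariants on three-manifolds with spin structure}, Comment. Math. Helv. 67 (1992).

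\bibitem[BCG]{BCG} N. Bridges, S. Cui, N. Geer, \emph{Chromatic spherical and renormalized Reshetikhin-Turaev invariants for Drinfeld centers}, arXiv:2611.06708.

\bibitem[CGHP]{CGHP} F. Costantino, N. Geer, B. Ha\"ioun, B. Patureau-Mirand, \emph{Graded spherical skein 2+1-$G$-HQFT and modified Turaev-Viro invariants}, arXiv:2603.23440.

\bibitem[CGP]{CGP} F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories}, J. Topol. 7 (2014).

\bibitem[CL]{CL} T. Creutzig, S. Lentner, \emph{Affine $\sll_2$ at admissible levels and quantum $\sll_{2|1}$}, arXiv:2609.12895.

\bibitem[DR]{DR} M. De Renzi, \emph{Non-semisimple extended topological quantum field theories}, Mem. Amer. Math. Soc. 277 (2022).

\bibitem[DKL]{DKL} D. De Wit, L. Kauffman, J. Links, \emph{On the Links-Gould invariant of links}, J. Knot Theory Ramifications 8 (1999).

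\bibitem[FP]{FP} F. Ferrari, P. Putrov, \emph{Supergroups, $q$-series and 3-manifolds}, arXiv:2009.14196.

\bibitem[GL]{GL} S. Garoufalidis, T. L\^e, \emph{From 3-dimensional skein theory to functions near $\mathbb Q$}, arXiv:2307.09135.

\bibitem[GP]{GP} N. Geer, B. Patureau-Mirand, \emph{Multivariable link invariants arising from $\slto$ and the Alexander polynomial}, J. Pure Appl. Algebra 210 (2007).

\bibitem[GPT]{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified $6j$-symbols and 3-manifold invariants}, Adv. Math. 228 (2011).

\bibitem[Ha]{Ha} N.~P. Ha, \emph{Topological invariants from quantum group $U_\xi\slto$ at roots of unity}, Abh. Math. Semin. Univ. Hambg. 88 (2018).

\bibitem[H1]{H1} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem[H2]{H2} K. Habiro, \emph{A unified Witten-Reshetikhin-Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008).

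\bibitem[HL]{HL} K. Habiro, T. L\^e, \emph{Unified quantum invariants for integral homology spheres associated with simple Lie algebras}, Geom. Topol. 20 (2016).

\bibitem[Ko]{Ko} B.-M. Kohli, \emph{On the Links-Gould invariant and the square of the Alexander polynomial}, J. Knot Theory Ramifications 25 (2016).

\bibitem[Le]{Le} T. L\^e, \emph{Strong integrality of quantum invariants of 3-manifolds}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Ma]{Ma} S. Majid, \emph{Double-bosonization of braided groups and the construction of $U_q(\mathfrak g)$}, Math. Proc. Cambridge Philos. Soc. 125 (1999).

\bibitem[Oh1]{Oh1} T. Ohtsuki, \emph{A polynomial invariant of integral homology 3-spheres}, Math. Proc. Cambridge Philos. Soc. 117 (1995).

\bibitem[Oh2]{Oh2} T. Ohtsuki, \emph{A polynomial invariant of rational homology 3-spheres}, Invent. Math. 123 (1996).

\bibitem[Ro]{Ro} J. Roberts, \emph{Skein theory and Turaev-Viro invariants}, Topology 34 (1995).

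\bibitem[Ya]{Ya} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994).

\end{thebibliography}

\end{document}
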